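\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}

\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}

\begin{document}
\title[Neumann-type theorems for arbitrary words]{Neumann-type theorems for arbitrary group words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a word $w$, a finite group $G$ and an element $h\in G$, let $P_w(G,h)$ be the probability that $w$ takes the value $h$. For any group $G$, let $B_n(G)$ be the set of elements with at most $n$ conjugates. We prove the following theorems, in which $w$ is an arbitrary word on $m$ variables.
\bigskip

\noindent{\it If $P_{[w,y_1,\dots,y_k]}(G,h)\ge\epsilon>0$, then $G$ has normal subgroups $N\le K$ such that $N$ is nilpotent of class at most $2k$, while $|K:N|$ and $1/P_w(G/K,1)$ are $(k,m,\epsilon)$-bounded.} (Theorem \ref{main}.)
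\bigskip

\noindent{\it If the $w$-values of a group $G$ lie in $s$ translates of $B_n(G)$, then $G$ has a normal subgroup $N$ such that $|N'|$ is $(m,n,s)$-bounded and $w$ takes at most $s^2$ values in $G/N$.} (Theorem \ref{cover}.)
\bigskip

\noindent We also answer Shalev's question on commutators of good words in the case where one word is arbitrary and the other is built from quadratic words by commutation.
\end{abstract}
\maketitle

\section{Introduction}

Let $w=w(x_1,\dots,x_m)$ be a group word and $G$ a finite group. Write $G^{(m)}$ for the $m$th Cartesian power of $G$ and, for $h\in G$, put
$$P_w(G,h)=|\{\x\in G^{(m)} : w(\x)=h\}|/|G|^m,\qquad P_w(G)=P_w(G,1).$$
When $w=[x_1,\dots,x_{k+1}]$, the number $P_w(G)$ is usually denoted by $d_k(G)$. A quantity will be called $(a,b,\dots)$-bounded if it has an upper bound depending on $a,b,\dots$ alone.

P. M. Neumann \cite{pmn} proved that a group with $d_1(G)\ge\epsilon$ has a subgroup $H$ for which $|G:H|$ and $|H'|$ are $\epsilon$-bounded. This is the probabilistic counterpart of B. H. Neumann's theorem \cite{bhn} on groups whose conjugacy classes have bounded size. Eberhard and Shumyatsky \cite{ebeshu} showed that $d_2(G)\ge\epsilon$ forces a subgroup of $\epsilon$-bounded index and class at most $4$. Finitely generated groups are treated for all $k$ in \cite{shalev,mtvv}, while the general case with $k\ge3$ is left open in \cite{ebeshu,dms-cov}. Behind these results lies a problem of Larsen and Shalev \cite{larsha} which concerns every word: must a finite group with $P_w(G)\ge\epsilon$ satisfy a nontrivial law depending only on $w\neq1$ and $\epsilon$?

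The structure theorems just mentioned are about multilinear commutators. An arbitrary word is linear in none of its variables, and it need not be concise \cite{ivanov}. The purpose of this paper is to show that theorems of the same kind nevertheless hold for all words. The bounds depend on the number of variables but not on the length of the word. In the first theorem $y_1,\dots,y_k$ are distinct variables which do not occur in $w$.

\begin{theorem}\label{main}
Let $w$ be any word on $m$ variables, let $k\ge1$, and let $G$ be a finite group such that $P_{[w,y_1,\dots,y_k]}(G,h)\ge\epsilon>0$ for some $h\in G$. Then $G$ has normal subgroups $N\le K$ such that
\begin{enumerate}
\item $N$ is nilpotent of class at most $2k$;
\item $|K:N|$ is $(k,m,\epsilon)$-bounded;
\item $P_w(G/K)\ge\delta$, where $\delta>0$ depends only on $k$, $m$ and $\epsilon$.
\end{enumerate}
\end{theorem}

The simplest instance is $w=x$. It says that a group with $d_k(G)\ge\epsilon$ has a normal subgroup of $(k,\epsilon)$-bounded index and class at most $2k$. Extraspecial groups and the examples in \cite{ebeshu} show that the class cannot be lowered for $k=1,2$. For general words a new phenomenon appears: the subgroup $N$ is nilpotent although no subgroup of bounded index in $G$ need act nilpotently on it. We show in Section \ref{sec-example} that this happens for $w=x^{12}$ and $k=1$.

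Next we turn to groups that may be infinite. Let $B_n(G)$ be the set of elements having at most $n$ conjugates in $G$. Following Detomi, Morigi and Shumyatsky \cite{dms-cov}, we speak of the $(n,s)$-covering condition for $w$ when all $w$-values lie in $B_n(G)S$ for a set $S$ of at most $s$ elements. They proved that for a multilinear commutator this condition makes $G$ virtually soluble. For $w=\gamma_k$ they proved that $G$ is virtually nilpotent and $\gamma_{2k-1}(G)$ is finite-by-abelian-by-finite, with uniform bounds in each case.

\begin{theorem}\label{cover}
Let $w$ be any word on $m$ variables and let $G$ be a group with the $(n,s)$-covering condition for $w$. Then $G$ has a normal subgroup $N$ such that $N'$ has finite $(m,n,s)$-bounded order and $w$ takes at most $s^2$ values in $G/N$.
\end{theorem}

If a multilinear commutator takes at most $t$ values in a group, its verbal subgroup has $t$-bounded order \cite{fermor}. For such a word, therefore, $T=w(G)\cap N$ has bounded index in $w(G)$ and $|T'|$ is bounded. In particular $\gamma_{2k-1}(G)$ can be replaced above by $\gamma_k(G)$. This conclusion was obtained in \cite{dms-comm} for $w=[x,y]$, and in \cite{dieshu,dms-bfc} for $S=\{1\}$.

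Our last theorem bears on the problem of Larsen and Shalev. Shalev \cite{shalev} calls a word $w\ne1$ \emph{good} if for each $\epsilon>0$ the finite groups $G$ with $\max_hP_w(G,h)\ge\epsilon$ satisfy a common nontrivial law. He proved that $[u,y]$ is good whenever $u$ is, and asked whether $[u,v]$ is good whenever $u$ and $v$ are good words in disjoint sets of variables \cite[Problem 3.6]{shalev}. Call a nontrivial reduced word \emph{quadratic} if no variable occurs in it more than twice, counting inverses. Let $\mathcal S$ be the least set of words which contains the quadratic words and is closed under commutators of words in disjoint variables. It contains all multilinear commutators, and also words such as $[[x^2,y^2],[z^2,t^2]]$.

\begin{theorem}\label{good}
Let $v\in\mathcal S$ and let $u\ne1$ be any word having no variables in common with $v$.
\begin{enumerate}
\item If $G$ is finite and $P_{[u,v]}(G,h)\ge\epsilon>0$, then $G$ has a normal subgroup $N$ such that $P_u(G/N)\ge\epsilon/2$ and $N$ satisfies a nontrivial law depending only on $v$ and $\epsilon$.
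\item The word $v$ is good, and $[u,v]$ is good if and only if $u$ is good.
\end{enumerate}
\end{theorem}

We do not settle Shalev's question for two arbitrary good words, nor the problem of Larsen and Shalev itself.

In Theorems \ref{main} and \ref{cover} the only property of $w$ that we use is that tuples congruent modulo a normal subgroup give congruent values. The idea of moving a tuple inside a coset of a centralizer comes from \cite{dieshu,dms-bfc,dms-cov}. Here it is combined with two standard combinatorial devices, a density increment and a selection argument in the style of the sunflower lemma. The proof of Theorem \ref{good} extends Shalev's argument for $[u,y]$ by means of characters.

\section{A technical result}\label{sec-tech}

In this section and the next one $G$ is a finite group. We write $[A,{}_rV]$ for $[A,V,\dots,V]$ with $r$ copies of $V$. Let $Z(r,n)$ be the set of elements $g\in G$ for which there is a normal subgroup $V$ of index at most $n$ with $[\langle g^G\rangle,{}_rV]=1$. Note that $B_n(G)\subseteq Z(1,n!)$. The subgroup $V$ depends on $g$, and the aim of this section is to remove that dependence when $g$ ranges over many values of a word.

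\begin{proposition}\label{words}
Let $w$ be a word on $m$ variables and let $r\ge1$. Suppose that $w(\x)\in Z(r,n)$ for at least $\epsilon|G|^m$ tuples $\x$. Then $G$ has normal subgroups $L\le K$ such that $[K',{}_rL]=1$ and both $|K:L|$ and $1/P_w(G/K)$ are $(r,m,n,\epsilon)$-bounded.
\end{proposition}

For normal subgroups $A_1,\dots,A_t$ of $G$ put
$$\{A_1,\dots,A_t\}=\prod_{\sigma\in S_t}[A_{\sigma(1)},\dots,A_{\sigma(t)}].$$
This expression is symmetric and monotone in its entries. It is also multiplicative in each entry, because $[AB,C]=[A,C][B,C]$ for normal subgroups. Inside the braces $A^{\times s}$ will stand for $s$ entries equal to $A$.

\begin{lemma}\label{braces}
Let $A_1,\dots,A_t,V$ be normal subgroups with $[A_1,{}_rV]=1$. If at least $r$ of the entries $A_2,\dots,A_t$ are contained in $V$, then $\{A_1,\dots,A_t\}=1$.
\end{lemma}

\begin{proof}
The three subgroup lemma gives $[A,[B,C]]\le[A,B,C][A,C,B]$ for normal subgroups. By induction on $j$ we get
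$$[A,[B_1,\dots,B_j]]\le\prod_{\sigma\in S_j}[A,B_{\sigma(1)},\dots,B_{\sigma(j)}].$$
Hence $\{A_1,\dots,A_t\}$ is the product of those of its factors that begin with $A_1$. Since $[A,B]\le A$ for normal $A$, each of these factors lies in $[A_1,{}_rV]$.
\end{proof}

\begin{lemma}\label{spread}
Let $l\ge1$ and let $X\subseteq G^{(m)}$ have at least $\epsilon|G|^m$ elements. There is a subset $Y\subseteq X$ such that $|G|^m/|Y|$ is $(l,m,\epsilon)$-bounded and
$$|Y\cap\y V^{(m)}|\ge \frac{|Y|}{2l^m}$$
for every $\y\in Y$ and every normal subgroup $V$ of index at most $l$.
\end{lemma}

\begin{proof}
We consider sets $Y=X\cap D$, where $D$ is a coset of $U^{(m)}$ for a normal subgroup $U$. Start with $U=G$. Suppose that the inequality fails for some $\y$ and $V$. The coset $D$ splits into $q\le l^m$ cosets of $(U\cap V)^{(m)}$, and one of them, namely $D\cap\y V^{(m)}$, contains fewer than $|Y|/2q$ points of $Y$. So $q\ge2$, and another of them contains at least
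$$\frac{1-1/2q}{q-1}\,|Y|\ge\Big(1+\frac1{2l^m}\Big)\frac{|Y|}q$$
points. Replace $D$ by this coset and $U$ by $U\cap V$. The density of $X$ in $D$ is multiplied by at least $1+1/(2l^m)$, so the process stops after an $(l,m,\epsilon)$-bounded number of steps. At the end $|G:U|$ is bounded and $|Y|\ge\epsilon|D|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{words}]
Here bounded means $(r,m,n,\epsilon)$-bounded. Put $A(\x)=\langle w(\x)^G\rangle$. By a \emph{system} we mean a nonempty set $X\subseteq G^{(m)}$ with $|G|^m/|X|$ bounded, together with a normal subgroup $V(\x)$ of bounded index in $G$ for each $\x\in X$. A system determines the normal subgroups
$$K=\prod_{\x\in X}A(\x),\qquad K(\x)=K\cap V(\x),\qquad L=\prod_{\x\in X}K(\x).$$
We prove by descending induction on $s=r,r-1,\dots,0$ that there is a system satisfying
\begin{equation}\tag{$Q_s$}
\{A(\x),\,K,\,K(\x)^{\times s},\,L^{\times(r-s)}\}=1\quad\text{for all }\x\in X.
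\end{equation}
For $s=r$ this follows from the hypothesis and Lemma \ref{braces}.

Let $s<r$ and take a system satisfying $(Q_{s+1})$. Let $l$ be a bound for the indices $|G:V(\x)|$ and put $\eta=2^{-l}/(4l^m)$. If we shrink $X$ and keep the subgroups $V(\x)$, then $K$, $K(\x)$ and $L$ can only decrease, so $(Q_{s+1})$ persists. We claim that in this way we can reach a system with the following properties.
\begin{itemize}
\item[(a)] We have $|X\cap\y V^{(m)}|\ge|X|/(2l^m)$ for all $\y\in X$ and all normal subgroups $V$ of index at most $l$.
\item[(b)] If $M$ is normal in $G$ and $M<L$, then $K(\x)\le M$ for at most $\eta|X|$ tuples $\x\in X$.
\end{itemize}
Indeed, use Lemma \ref{spread} to obtain (a). If (b) fails for some $M$, keep only the tuples with $K(\x)\le M$ and start again. For a surviving tuple $\x$ the number $|L:K(\x)|=|LV(\x):V(\x)|$ is at most $l$ and never increases. When (b) fails, the new subgroup $L$ lies in $M$, and in terms of the old subgroups we have
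$$|MV(\x):V(\x)|=|M:K(\x)|\le\tfrac12|L:K(\x)|.$$
So (b) fails at most $\log_2l$ times, and the claim follows.

Fix $\x\in X$. Call $\y\in X$ \emph{transversal} if $K(\x)K(\y)=L$. There are at most $2^l$ subgroups between $K(\x)$ and $L$. By (b), therefore, at most $|X|/(4l^m)$ tuples fail to be transversal. By (a), every coset of $V(\x)^{(m)}$ that meets $X$ contains a transversal tuple. Two tuples of $X$ in the same coset give values of $w$ that lie in $K$ and are congruent modulo $V(\x)$, hence modulo $K(\x)$. Thus there are transversal tuples $\x_1,\dots,\x_j$, with $j\le l$, whose values represent all cosets of $K(\x)$ that contain some $w(\y)$ with $\y\in X$. It follows that
$$K=K(\x)A(\x_1)\cdots A(\x_j).$$
Put
$$V^*(\x)=V(\x)\cap V(\x_1)\cap\dots\cap V(\x_j),\qquad W=K\cap V^*(\x).$$
In $\{A(\x),K,W^{\times s},L^{\times(r-s)}\}$ expand the entry $K$ as above. In the factor involving $A(\x_i)$ expand one entry $L$ as $K(\x)K(\x_i)$. We obtain a product of the subgroups
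\begin{align*}
&\{A(\x),\,K(\x),\,W^{\times s},\,L,\,L^{\times(r-s-1)}\},\\
&\{A(\x),\,A(\x_i),\,W^{\times s},\,K(\x),\,L^{\times(r-s-1)}\},\\
&\{A(\x),\,A(\x_i),\,W^{\times s},\,K(\x_i),\,L^{\times(r-s-1)}\}.
\end{align*}
Recall that $L$, $A(\x)$ and $A(\x_i)$ lie in $K$, and that $W\le K(\x)\cap K(\x_i)$. So the subgroups in the first two lines are trivial by $(Q_{s+1})$ applied to $\x$, and those in the third line are trivial by $(Q_{s+1})$ applied to $\x_i$. Now replace every $V(\x)$ by $V^*(\x)$. This does not change $K$ and does not enlarge $L$, so the new system satisfies $(Q_s)$.

Finally, take a system satisfying $(Q_0)$. Multiplying over $\x\in X$ we get $[K,K,{}_rL]=1$. Moreover $|K:L|\le|G:V(\x)|$ for any $\x\in X$, and $P_w(G/K)\ge|X|/|G|^m$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We must show that many $w$-values belong to $Z(2k-1,n)$ for a bounded $n$. We will need the following fact \cite[Lemma 2.1]{eberhard}.

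\begin{lemma}\label{gen}
If $Y\subseteq G$ and $|Y|\ge\epsilon|G|$, then every element of $\langle Y\rangle$ is a product of at most $3/\epsilon$ elements of $Y\cup Y^{-1}$.
\end{lemma}

The next proof follows the pattern of the previous section, with a factorization of the variable in place of its perturbation.

\begin{lemma}\label{step}
Let $r\ge1$ and $g\in G$. Suppose that $[g,y]\in Z(r,n)$ for at least $\epsilon|G|$ elements $y$. Then $g\in Z(r+2,n')$ for some $(r,n,\epsilon)$-bounded $n'$.
\end{lemma}

\begin{proof}
Put $A(y)=\langle[g,y]^G\rangle$. Then $A(y^{-1})=A(y)$ and $A(y_1y_2)\le A(y_1)A(y_2)$. The elements $y$ in the hypothesis generate a subgroup of index at most $1/\epsilon$. Its normal core $U$ has bounded index. By Lemma \ref{gen}, for each $y\in U$ there is a normal subgroup $V(y)$ of bounded index such that $[A(y),{}_rV(y)]=1$.

We show by descending induction on $s=r,\dots,0$ that there are normal subgroups $V$ and $V(y)\le V$, all of bounded index in $G$, satisfying
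\begin{equation}\tag{$R_s$}
\{A(y),\,V(y)^{\times s},\,V^{\times(r+1-s)}\}=1\quad\text{for all }y\in U.
\end{equation}
For $s=r$ take $V=G$ and apply Lemma \ref{braces}.

Assume $(R_{s+1})$, where $s<r$. Let $l$ bound the indices $|V:V(y)|$ and put $\eta=2^{-l-2}$. Suppose that some normal subgroup $M$ of $G$ with $M<V$ contains $V(y)$ for more than $\eta|U|$ elements $y$. Replace $V$ by $M$ and each $V(y)$ by $V(y)\cap M$. This preserves $(R_{s+1})$ and multiplies $|G:V|$ by at most $l$. No index $|V:V(y)|$ increases, and the average of $\log_2|V:V(y)|$ over $y\in U$ drops by at least $\eta$. After at most $\eta^{-1}\log_2l$ replacements no such $M$ is left.

Fix $y\in U$. There are at most $2^l$ subgroups between $V(y)$ and $V$, so $V(y)V(z)\ne V$ for at most $|U|/4$ elements $z\in U$. Hence we can write $y=y_1y_2$ with $y_1,y_2\in U$ and
$$V=V(y)V(y_1)=V(y)V(y_2).$$
Put $W=V(y)\cap V(y_1)\cap V(y_2)$. In $\{A(y),W^{\times s},V^{\times(r+1-s)}\}$ expand two entries $V$ according to these factorizations. The factors in which $V(y)$ appears are trivial by $(R_{s+1})$. The remaining one is
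$$\{A(y),\,W^{\times s},\,V(y_1),\,V(y_2),\,V^{\times(r-1-s)}\}.$$
As $A(y)\le A(y_1)A(y_2)$, it is trivial by $(R_{s+1})$ applied to $y_1$ and $y_2$. Taking $W$ as the new $V(y)$, for all $y$ at once, we obtain $(R_s)$.

By $(R_0)$, the subgroup $A=\prod_{y\in U}A(y)$ satisfies $[A,{}_{r+1}V]=1$. Modulo $A$ the element $g$ centralizes the normal subgroup $U$, so $[\langle g^G\rangle,U]\le A$. Therefore $[\langle g^G\rangle,{}_{r+2}(U\cap V)]=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $w_0=w$ and $w_j=[w_{j-1},y_j]$. We claim that for $j=1,\dots,k$ there is a $(j,\epsilon)$-bounded number $n_j$ such that the value of $w_{k-j}$ lies in $Z(2j-1,n_j)$ with probability at least $\epsilon/2^j$.

By averaging, with probability at least $\epsilon/2$ the value $g$ of $w_{k-1}$ satisfies $[g,y]=h$ for at least $\epsilon|G|/2$ elements $y$. These elements form a coset of $C_G(g)$, so $g$ has at most $2/\epsilon$ conjugates. This gives the claim for $j=1$. Suppose that it holds for some $j<k$. Then with probability at least $\epsilon/2^{j+1}$ the value $g$ of $w_{k-j-1}$ satisfies $[g,y]\in Z(2j-1,n_j)$ for at least $\epsilon|G|/2^{j+1}$ elements $y$. Lemma \ref{step} yields the claim for $j+1$.

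Thus $w(\x)\in Z(2k-1,n_k)$ with probability at least $\epsilon/2^k$. Apply Proposition \ref{words} with $r=2k-1$ and put $N=L$. Then $\gamma_{2k+1}(N)\le[K',{}_{2k-1}N]=1$, and the other two assertions are part of the proposition.
\end{proof}

\section{Proof of Theorem \ref{cover}}

Now $G$ is an arbitrary group whose $w$-values lie in $B\{a_1,\dots,a_s\}$, where $B=B_n(G)$. For each $\x\in G^{(m)}$ choose an index $i$, the \emph{colour} of $\x$, such that $d(\x)=w(\x)a_i^{-1}$ belongs to $B$. Put
$$E(\x)=\{[b,d(\x)] : b\in B\}.$$
This set has at most $n$ elements. For a finite subset $F\subseteq B$ let $C_F=C_G(\langle F^G\rangle)$. This is a normal subgroup of index at most $(n!)^{|F|}$, and
\begin{equation}\label{perturb}
[b,g]=[b,g']\quad\text{whenever $b\in F$ and $C_Fg=C_Fg'$}.
\end{equation}
By a \emph{box of level $e$} we mean a coset of $U^{(m)}$ in $G^{(m)}$, where $U$ is a normal subgroup of index at most $e$. A box is \emph{stable} if on it $E(\x)$ depends only on the colour of $\x$.

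\begin{lemma}\label{stable}
Every box of level $e$ contains a stable box of level $e(n!)^{ns}$.
\end{lemma}

\begin{proof}
We deal with the colours in turn. If colour $i$ occurs in the current box, choose a tuple $\x$ of that colour in the box with $|E(\x)|$ as large as possible. Choose $F\subseteq B$ with $|F|\le n$ and $E(\x)=\{[b,d(\x)]:b\in F\}$, and intersect the box with $\x C_F^{(m)}$. If $\y$ has colour $i$ and lies in the smaller box, then $E(\y)\supseteq E(\x)$ by \eqref{perturb}. So $E(\y)=E(\x)$ by maximality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cover}]
Put $e=(n!)^s$ and $e_1=e(n!)^{ns}$. A family of pairwise disjoint boxes of level $e_1$ has at most $e_1^m$ members. Choose a maximal family of pairwise disjoint stable boxes of level $e_1$, and let $D$ be its union. By Lemma \ref{stable} and maximality, $D$ meets every box of level $e$.

The union of the sets $E(\x)$ with $\x\in D$ has at most $nse_1^m$ elements. Write each of them as a commutator of two elements of $B$, and let $F$ be the set of elements so used. The centre of $T=\langle F^G\rangle$ contains $T\cap C_F$, so it has bounded index in $T$. By Schur's theorem \cite[10.1.4]{rob}, the normal subgroup $R=T'$ has finite $(m,n,s)$-bounded order. Put $H=\langle B\rangle$ and $C=C_G(H/R)$.

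We claim that every value $w(\x)$ lies in one of the cosets $Ca_1,\dots,Ca_s$. If not, then for each $i$ there is $b_i\in B$ with $[b_i,w(\x)a_i^{-1}]\notin R$. Let $F_1=\{b_1,\dots,b_s\}$. The box $\x C_{F_1}^{(m)}$ has level $e$, so it contains some $\y\in D$. If $i$ is the colour of $\y$, then \eqref{perturb} gives
$$[b_i,w(\x)a_i^{-1}]=[b_i,d(\y)]\in E(\y)\subseteq R,$$
a contradiction.

Thus $w$ takes at most $s$ values in $G/C$. By the covering condition it also takes at most $s$ values in $G/H$. Hence it takes at most $s^2$ values modulo $N=H\cap C$. Finally, $N'\le[H,C]\le R$.
\end{proof}

\section{Proof of Theorem \ref{good}}

Groups in this section are finite, and $\E$ denotes the average over uniformly distributed arguments. For a word $v$ and an irreducible complex character $\chi$ of $G$ put
$$\widehat v(\chi)=\E_{\y}\,\chi(v(\y))/\chi(1).$$
Call $v$ \emph{strongly good} if for each $\eta>0$ there is a word $v_\eta\ne1$ such that, for all $G$ and $\chi$,
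$$|\widehat v(\chi)|\ge\eta\quad\text{implies}\quad v_\eta(G)\le\ker\chi.$$
We will show that all words in $\mathcal S$ are strongly good, and that the theorem holds for every strongly good $v$. By Jordan's theorem, for each $d$ there is a positive integer $j=j(d)$ such that all finite complex linear groups of degree at most $d$ satisfy the law $[x^j,y^j]=1$.

\begin{lemma}\label{spectral}
Let $v$ be strongly good and put $V=v_\eta(G)$. Let $\xi,\zeta$ be unit vectors in a finite-dimensional unitary $G$-module, and let $\pi_V$ be the orthogonal projection onto the vectors fixed by $V$. Then
$$|\E_\y\langle\xi^{v(\y)},\zeta\rangle|\le\eta+\|\pi_V\xi\|\,\|\pi_V\zeta\|.$$
\end{lemma}

\begin{proof}
The element $\E_\y v(\y)$ is central in $\mathbb CG$. It acts on an irreducible submodule with character $\chi$ as the scalar $\widehat v(\chi)$. So its norm is at most $1$ on the image of $\pi_V$ and at most $\eta$ on the orthogonal complement.
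\end{proof}

\begin{lemma}\label{closure}
If $u$ and $v$ are strongly good words in disjoint variables, then $[u,v]$ is strongly good.
\end{lemma}

\begin{proof}
Suppose that $|\widehat{[u,v]}(\chi)|\ge\epsilon$. Let $\rho$ be a unitary representation affording $\chi$ and put $\tau=\chi/\chi(1)$. Let $G$ act by conjugation on the matrices of size $\chi(1)$, with the inner product $\langle S,T\rangle=\operatorname{tr}(T^*S)/\chi(1)$. The matrices $\rho(a)$ are unit vectors and $\tau([a,b])=\langle\rho(a)^b,\rho(a)\rangle$. For normal subgroups $U,V$ put
$$c(U,V)=\E_{a\in U}\E_{b\in V}\,\tau([a,b])=\E_{a\in U}\|\pi_V\rho(a)\|^2.$$
This number is real and does not decrease when $V$ is made smaller. Since $\tau([b,a])=\overline{\tau([a,b])}$, it is symmetric in $U$ and $V$.

Take $\eta=\epsilon/4$, $U=u_\eta(G)$ and $V=v_\eta(G)$. Apply Lemma \ref{spectral} first to $v$ with $\xi=\zeta=\rho(u(\x))$, and then to $u$ with $\xi=\zeta=\rho(b)$. We get
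$$\epsilon\le\eta+\E_{b\in V}\big|\E_\x\tau([u(\x),b])\big|\le2\eta+c(U,V).$$
So $c(K,K)\ge\epsilon/2$ for $K=U\cap V$. By Clifford's theorem the irreducible constituents $\theta$ of $\chi|_K$ have a common degree $d$. Frobenius' formula $\E_{a,b\in K}\theta([a,b])=1/\theta(1)$ gives $c(K,K)=1/d^2$. Hence $d^2\le2/\epsilon$, and $\rho(K)$ satisfies $[x^j,y^j]=1$ for some $j$ depending only on $\epsilon$.

Write $u_\eta$ and $v_\eta$ in disjoint variables. Then $t=[u_\eta,v_\eta]$ is a nontrivial law of $G/K$. If $t_1,t_2$ are copies of $t$ in disjoint variables, then $[t_1^j,t_2^j]$ is a nontrivial law of $\rho(G)$.
\end{proof}

\begin{lemma}\label{quadratic}
Every quadratic word $v$ is strongly good.
\end{lemma}

\begin{proof}
We use induction on the length. Conjugating $v$ or inverting a variable does not affect $\widehat v$. So we may assume that $v$ is one of the reduced words $xa$, $xaxb$, $x^{-1}axb$, where $a$ and $b$ do not involve $x$. Again put $\tau=\chi/\chi(1)$.

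If $v=xa$, then $\widehat v(\chi)=0$ for all nontrivial $\chi$. If $v=xaxb$, substitute $xa^{-1}$ for $x$ to obtain $x^2a^{-1}b$. The element $\E_xx^2$ acts as the scalar $\nu/\chi(1)$, where $\nu\in\{0,\pm1\}$ is the Frobenius--Schur indicator. So $|\widehat v(\chi)|\le1/\chi(1)$ and Jordan's theorem applies.

If $v=x^{-1}axb$, then $a$ is a shorter quadratic word. Averaging over $x$ gives $\widehat v(\chi)=\E\,\tau(a)\tau(b)$. Therefore
$$|\widehat v(\chi)|^2\le\E\,|\tau(a)|^2=\widehat{[a,x]}(\chi).$$
The word $[a,x]$ is strongly good by induction and Lemma \ref{closure}. Hence so is $v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{good}]
By Lemmas \ref{closure} and \ref{quadratic} the word $v$ is strongly good.

(1) Put $\eta=\epsilon/4$ and $V=v_\eta(G)$. With probability at least $\epsilon/2$, the element $a=u(\x)$ satisfies $a^{v(\y)}=ah$ for a proportion at least $\epsilon/2$ of the tuples $\y$. Fix such an $a$. Let $G$ act by conjugation on $\mathbb CG$, with the group elements as an orthonormal basis, and apply Lemma \ref{spectral} to $\xi=a$ and $\zeta=ah$. These elements are conjugate and $V$ is normal, so $\|\pi_V\xi\|^2=\|\pi_V\zeta\|^2=1/|a^V|$. It follows that $|a^V|\le4/\epsilon$.

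Let $e=\lfloor4/\epsilon\rfloor!$ and let $V^e$ be the subgroup generated by the $e$th powers in $V$. Then $a$ lies in the normal subgroup $N=C_G(V^e)$. Thus $P_u(G/N)\ge\epsilon/2$. Moreover $N$ satisfies the law $[v_\eta^e,z]=1$, where $z$ is a new variable.

(2) Lemma \ref{spectral}, applied to the regular representation, gives $P_v(G,h)\le\eta+1/|v_\eta(G)|$ for every $\eta>0$. So $P_v(G,h)\ge\epsilon$ implies $|v_{\epsilon/2}(G)|\le2/\epsilon$, and $v$ is good.

Suppose that $u$ is good. In the situation of (1), the group $G/N$ satisfies a nontrivial law $t$ depending only on $u$ and $\epsilon$. Then $[t,v_\eta^e]$, written in disjoint variables, is a nontrivial law of $G$. So $[u,v]$ is good.

Conversely, suppose that $[u,v]$ is good and $P_u(G,h)\ge\epsilon$. All conjugates of $h$ occur with the same probability, so $|G:C_G(h)|\le1/\epsilon$. If $v$ has $l$ variables, then $P_{[u,v]}(G)\ge\epsilon^{l+1}$. Hence $u$ is good.
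\end{proof}

\section{An example}\label{sec-example}

For $w=\gamma_k$ the covering condition yields a nilpotent subgroup of bounded index \cite{dms-cov}. One might expect that, in Theorems \ref{main} and \ref{cover}, some subgroup of bounded index at least acts nilpotently on $N$. This is false even for a fixed word.

\begin{proposition}\label{example}
Let $w=x^{12}$. For each prime $d$ there is a finite group $G$ in which every $w$-value has at most $3$ conjugates and which has the following property. If $K$ is normal with $P_w(G/K)\ge\delta\ge4(3/4)^d$, and $H$ is a subgroup with $[K,{}_cH]=1$ for some $c$, then $|G:H|\ge3^{\delta d/2}$.
\end{proposition}

The construction rests on the fact that fourth powers can be prescribed on individual cosets. A related phenomenon, the absence of a probability gap for equations such as $x^4=1$, is the subject of \cite{gaps}.

\begin{lemma}\label{selector}
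Let $V$ be a finite vector space over $\F_2$ and $0\ne v\in V$. There are a finite group $E_v$, an epimorphism $g\mapsto\bar g$ from $E_v$ onto $V$ and a central involution $z\in E_v$ such that $g^4=z$ if $\bar g=v$, and $g^4=1$ otherwise.
\end{lemma}

\begin{proof}
Let $P$ be the extraspecial group with centre $\langle z\rangle$ generated by involutions $e_t$, $t\in V$, where $[e_t,e_{t'}]=z$ exactly when $t+t'=v$. Identify $P/\langle z\rangle$ with the space of vectors $c=(c_t)_{t\in V}$. Squaring in $P$ induces a quadratic form $q$ with polar form $\sum_tc_tc'_{t+v}$. The group $V$ acts on $P$ by translating the indices, and it preserves $q$.

Let $g=pu\in P\rtimes V$, where $p$ has image $c$. Then $g^2\in P$ has image $c+c^u$, and
$$q(c+c^u)=\sum_tc_tc_{t+u+v}.$$
If $u\ne v$ the terms cancel in pairs. If $u=v$ the sum equals $\sum_tc_t$. Choose a linear functional $\lambda$ on $V$ with $\lambda(v)=1$. The elements $pu$ with $\sum_tc_t=\lambda(u)$ form the required subgroup $E_v$.
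\end{proof}

\begin{proof}[Proof of Proposition \ref{example}]
Let $V$ and $W=W_1\oplus\dots\oplus W_d$ be two copies of $\F_4^d$, and let $A=(\F_4^\times)^d$ act on both coordinatewise. For each nonempty $J\subseteq\mathbb Z/d\mathbb Z$ choose $\iota(J)\in J$. As $d$ is prime, we can arrange that $\iota(J+1)=\iota(J)+1$ for all proper $J$. Define $f\colon V\to W$ by $f(0)=0$ and, for $v\ne0$, by keeping the coordinate of $v$ with index $\iota(\operatorname{supp}v)$ and replacing the others by zero. The map $f$ commutes with $A$, and its image spans $W$.

Let $F$ be the free group on the set $V$, with the natural action of $A$ and the natural epimorphism $g\mapsto\bar g$ onto $V$. Let $F^4$ be the subgroup generated by fourth powers. It has finite index by Sanov's theorem. Lifting $F\to V$ to $E_v$, we obtain a homomorphism $\phi_v\colon F^4\to\F_2$ with $\phi_v(g^4)=1$ exactly when $\bar g=v$. The epimorphism $\phi=\sum_{v\ne0}f(v)\phi_v$ from $F^4$ onto $W$ sends $g^4$ to $f(\bar g)$. So it is invariant under conjugation by $F$ and commutes with $A$. Put $E=F/\ker\phi$ and $G=E\rtimes A$. Then $W$ is a central subgroup of $E$ and the $W_i$ are minimal normal subgroups of $G$.

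For $g\in G$ we have $g^3\in E$ and $g^{12}=f(\overline{g^3})$. This element lies in some $W_i$, so it has at most $3$ conjugates. If $g$ is random, the coordinates of $\overline{g^3}$ are independent, and each is nonzero with probability $1/4$. So the support of $\overline{g^3}$ is empty or full with probability at most $2(3/4)^d\le\delta/2$. Otherwise $g^{12}$ is a nontrivial element of $W_i$, with $i$ uniformly distributed. Hence $K$ contains at least $\delta d/2$ of the subgroups $W_i$. An element of $G$ either centralizes $W_i$ or acts on it without nonzero fixed points, so $H$ centralizes each $W_i\le K$. The common centralizer of $j$ of the subgroups $W_i$ has index $3^j$, and the result follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{gaps} \emph{Absence of probability gaps for non-square-free power equations in finite groups}, preprint, arXiv:2612.39889.

\bibitem{dms-bfc} E. Detomi, M. Morigi, P. Shumyatsky, \emph{BFC-theorems for higher commutator subgroups}, Q. J. Math. \textbf{70} (2019), 849--858.

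\bibitem{dms-cov} E. Detomi, M. Morigi, P. Shumyatsky, \emph{On groups with BFC-covered word values}, arXiv:2401.01420.

\bibitem{dms-comm} E. Detomi, M. Morigi, P. Shumyatsky, \emph{Groups with a covering condition on commutators}, arXiv:2501.01360.

\bibitem{dieshu} G. Dierings, P. Shumyatsky, \emph{Groups with boundedly finite conjugacy classes of commutators}, Q. J. Math. \textbf{69} (2018), 1047--1051.

\bibitem{eberhard} S. Eberhard, \emph{Commuting probabilities of finite groups}, Bull. London Math. Soc. \textbf{47} (2015), 796--808.

\bibitem{ebeshu} S. Eberhard, P. Shumyatsky, \emph{Probabilistically nilpotent groups of class two}, arXiv:2108.02021.

\bibitem{fermor} G. A. Fern\'andez-Alcober, M. Morigi, \emph{Outer commutator words are uniformly concise}, J. London Math. Soc. \textbf{82} (2010), 581--595.

\bibitem{ivanov} S. V. Ivanov, \emph{P. Hall's conjecture on the finiteness of verbal subgroups}, Soviet Math. (Iz. VUZ) \textbf{33} (1989), 59--70.

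\bibitem{larsha} M. Larsen, A. Shalev, \emph{A probabilistic Tits alternative and probabilistic identities}, Algebra Number Theory \textbf{10} (2016), 1359--1371.

\bibitem{mtvv} A. Martino, M. Tointon, M. Valiunas, E. Ventura, \emph{Probabilistic nilpotence in infinite groups}, arXiv:1805.11520.

\bibitem{bhn} B. H. Neumann, \emph{Groups covered by permutable subsets}, J. London Math. Soc. \textbf{29} (1954), 236--248.

\bibitem{pmn} P. M. Neumann, \emph{Two combinatorial problems in group theory}, Bull. London Math. Soc. \textbf{21} (1989), 456--458.

\bibitem{rob} D. J. S. Robinson, \emph{A course in the theory of groups}, 2nd ed., Springer, New York, 1996.

\bibitem{shalev} A. Shalev, \emph{Probabilistically nilpotent groups}, Proc. Amer. Math. Soc. \textbf{146} (2018), 1529--1536; arXiv:1801.07197.

\end{thebibliography}
\end{document}
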